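\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Depth, Normality and the Index of the Core]{Subgroup Depth, Normality and a Sharp Bound for the Index of the Core}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kadison and K\"ulshammer proved that a subgroup of depth two in a finite group coincides with its core. We extend their theorem to every depth. If $H$ has index $n$ and depth at most $2m+2$ in $G$, over any nonzero commutative ring, then the core of $H$ has index at most $n^{2m}$ in $H$. The same bound holds for Hopf subalgebras of finite-dimensional Hopf algebras. Over the complex numbers the exponent $2m$ is best possible for every $m$, already in depth $2m+1$. More generally, the logarithm of the largest possible index of the core is asymptotic to $m\log(n^2/m)$, uniformly for $1\le m\le n$. As an application, the core of a maximal subgroup of depth $d$ is an intersection of at most $2d+24$ conjugates. For arbitrary subgroups no bound of this kind exists, even in depth three.
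\end{abstract}
\maketitle

\section{Introduction and Preliminaries}

The depth two condition on a ring extension, introduced in \cite{KS}, plays the part of normality in noncommutative Galois theory. Kadison and K\"ulshammer justified this view for finite groups by proving that a subgroup of depth two over the complex numbers is normal \cite[Theorem 3.1]{KK}. Boltje and K\"ulshammer \cite{BK} extended the theorem to all nonzero commutative coefficient rings and to a class of Hopf algebra extensions that includes the finite-dimensional ones.

Depth two is the start of a scale. Every subgroup $H$ of a finite group $G$ has a minimum depth $d(H,G)$ \cite{BKK,BDK}, and it is natural to regard this number as a distance from normality. In one direction this is well understood: if the core $N$ of $H$ is an intersection of $b$ conjugates of $H$, then $d(H,G)\le 2b$ \cite[Section 6]{BKK}. Burness \cite{Bu} has used this inequality to study many subgroups of almost simple groups. The theorem of \cite{KK} goes in the opposite direction, but only in depth two, where it says that $|H:N|=1$. How large can $|H:N|$ be in depth $d$?

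The depth conditions needed for this question are collected in Section~2. In Section~3 we show that a subgroup of index $n$ and depth at most $d$ satisfies
\begin{equation}
\label{eq: main}
|H:N|\le n^{2m},\qquad m=\lfloor (d-1)/2\rfloor ,
\end{equation}
over any nonzero commutative ring, and we prove an analogue for Hopf subalgebras. The case $d=2$ is the normality theorem. These upper bounds are short deductions from Kadison's description of depth by tensor powers of the quotient module \cite{K2014}.

The main work is to show that they are optimal. Note that the inequality $d(H,G)\le 2b$ cannot do this. It certifies depth $2m+2$ when $N$ is an intersection of $m+1$ conjugates, and then $|H:N|\le n^m$, which is the square root of the bound (\ref{eq: main}). In Section~4 we construct subgroups of depth at most $2m+1$ that close this gap. For fixed $m\ge2$ they are products of alternating groups inside a symmetric group. In Section~5 we combine the constructions to determine the extremal function over the whole range of depths. If $f(n,d)$ is the largest value of $|H:N|$ among subgroups of index at most $n$ and complex depth at most $d$, then
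\begin{equation}
\label{eq: asymptotic}
\log f(n,d)=(1+o(1))\, m\log (n^2/m)\qquad (n\to\infty),
\end{equation}
uniformly for $3\le d\le 2n+2$. In depths three and four we find $f(n,d)$ up to a constant factor.

We now fix notation. For a ring extension $A\,|\,B$, write $A^{[j]}=A\otimes_B\cdots\otimes_B A$ with $j$ factors, and $A^{[0]}=B$. Consider the condition
\begin{equation}
\label{eq: depth}
A^{[j+1]}\oplus *\cong (A^{[j]})^s\quad\mbox{for some positive integer } s,
\end{equation}
where $*$ stands for an unspecified complement. Following \cite{BDK}, the extension has \textit{depth} $2j+1$ if (\ref{eq: depth}) holds for $B$-$B$-bimodules. For $j\ge1$ it has \textit{left depth} $2j$ if (\ref{eq: depth}) holds for $B$-$A$-bimodules, and \textit{right depth} $2j$ if it holds for $A$-$B$-bimodules. Left and right depth agree whenever $A$ has an anti-automorphism mapping $B$ onto itself. The antipode provides one for group algebras and for finite-dimensional Hopf algebras, so in these cases we omit the side. Depth $d$ implies depth $d+1$, by restriction or by tensoring with $A$.

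For a subgroup $H$ of a group $G$ and a nonzero commutative ring $R$, let $d_R(H,G)$ be the least depth of $RG\,|\,RH$, and put $d(H,G)=d_{\C}(H,G)$. The \textit{core} of $H$ is $N=\bigcap_{g\in G}gHg^{-1}$, and $H$ is \textit{core-free} if $N=1$. For a character $\psi$ of $H$, the character ${}^g\psi$ of $gHg^{-1}$ is given by ${}^g\psi(x)=\psi(g^{-1}xg)$. Logarithms are natural.

\section{Depth theory}

We need one necessary and one sufficient condition for a given depth. Both are essentially known, and we include the proofs.

Let $B$ be a Hopf subalgebra of a Hopf algebra $A$ over a field $k$, with counit $\eps$ and antipode $\sigma$. Put $B^+=B\cap\ker\eps$. The \textit{quotient module} is the left $A$-module $Q=A/AB^+\cong A\otimes_Bk$. Its tensor powers over $k$ carry the diagonal action, and $Q^{\otimes 0}=k$. The necessary condition is due to Kadison \cite{K2014}; see also \cite{K2017}.

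\begin{lemma}
\label{lem-Q}
Suppose $A\,|\,B$ has left depth $2m+2$, where $m\ge0$. Then for every $j\ge0$ the $B$-module $Q^{\otimes j}$ is a direct summand of a finite direct sum of copies of $Q^{\otimes m}$.
\end{lemma}
\begin{proof}
For each left $A$-module $V$ there is an $A$-isomorphism
$$A\otimes_BV\longrightarrow Q\otimes V,\qquad a\otimes v\longmapsto \overline{a_{(1)}}\otimes a_{(2)}v,$$
with inverse $\overline a\otimes v\mapsto a_{(1)}\otimes\sigma(a_{(2)})v$. By induction,
$$A^{[j+1]}\otimes_Ak\cong A^{[j]}\otimes_Bk\cong Q^{\otimes j}$$
as left $B$-modules. Apply $-\otimes_Ak$ to the depth condition. We obtain $Q^{\otimes(m+1)}\oplus *\cong (Q^{\otimes m})^s$ as $B$-modules, and tensoring repeatedly with $Q$ proves the claim for $j\ge m$. The trivial $B$-submodule $k\overline 1$ of $Q$ has the complement $\ker\eps/AB^+$. Hence $Q^{\otimes j}$ is a $B$-summand of $Q^{\otimes(j+1)}$, which proves the claim for $j<m$.
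\end{proof}

The sufficient condition combines the character criterion of \cite[Theorem 3.6]{BKK} with the biset point of view of \cite{BDK}.

\begin{lemma}
\label{lem-char}
Let $H$ be a subgroup of a finite group $G$ and let $m\ge1$. Suppose that for all $\psi,\psi'\in\Irr(H)$ there are conjugates $H_1,\ldots,H_{m-1}$ of $H$ and an element $g\in G$ such that the restrictions of $\psi$ and ${}^g\psi'$ to
$$S=H\cap H_1\cap\cdots\cap H_{m-1}\cap gHg^{-1}$$
have a common irreducible constituent. Then $d(H,G)\le 2m+1$.
\end{lemma}
\begin{proof}
Put $A=\C G$, $B=\C H$ and $\Omega=G/H$. The assignment
$$a_1\otimes\cdots\otimes a_m\longmapsto (a_1H,\ a_1a_2H,\ \ldots,\ a_1\cdots a_{m-1}H,\ a_1\cdots a_m)\qquad(a_i\in G)$$
identifies the $B$-$B$-bimodule $A^{[m]}$ with the permutation module of $H\times H$ on $\Omega^{m-1}\times G$, where
$$(h,h')\cdot(\omega_1,\ldots,\omega_{m-1},g)=(h\omega_1,\ldots,h\omega_{m-1},hgh'^{-1}).$$
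If $\omega_i$ has stabilizer $H_i$ in $G$, this point has stabilizer $\{(h,g^{-1}hg): h\in S\}$. By Frobenius reciprocity, the irreducible character $\psi\times\overline{\psi'}$ occurs in its orbit with multiplicity $\langle \psi|_S,({}^g\psi')|_S\rangle$. So the hypothesis says that every simple $B$-$B$-bimodule occurs in $A^{[m]}$. Since $\C[H\times H]$ is semisimple, $A^{[m+1]}$ is a direct summand of a multiple of $A^{[m]}$.
\end{proof}

\section{Depth as a measure of normality for subgroups and Hopf subalgebras}

In this section we prove the upper bounds. They rest on the observation that the depth condition makes a single tensor power of $Q$ faithful for the group algebra of $H/N$.

\subsection*{Subgroups of finite index}
The proof below counts the indicator functions of partial bijections. These functions are familiar from the representation theory of symmetric groups; see for example \cite{EFP}.

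\begin{theorem}
\label{th-upper}
Let $H$ be a subgroup of finite index $n$ in a group $G$, with core $N$, and let $R$ be a nonzero commutative ring. If $d_R(H,G)\le 2m+2$, where $m\ge0$, then $|H:N|\le n^{2m}$. If moreover $m\le n-1$, then
\begin{equation}
\label{eq: refined}
|H:N|\le m!\binom{n-1}{m}^2\le \frac{n^{2m}}{m!}.
\end{equation}
\end{theorem}
\begin{proof}
We always have $|H:N|\le (n-1)!$, so it suffices to prove (\ref{eq: refined}). Tensoring the depth condition with a residue field of $R$, we may assume that $R=k$ is a field.

Let $\Omega=G/H$ and let $\omega\in\Omega$ be the coset $H$. For the extension $kG\,|\,kH$, the module $Q^{\otimes j}$ is the permutation module $k[\Omega^j]$. An $n$-tuple listing all points of $\Omega$ has stabilizer $N$, so $k[H/N]$ is a $kH$-summand of $k[\Omega^n]$. By Lemma~\ref{lem-Q}, the algebra $k[H/N]$ acts faithfully on $k[\Omega^m]$. Therefore the matrix coefficients of $k[\Omega^m]$ span the space of all functions $H/N\to k$.

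For a bijection $\phi$ between two subsets of $\Omega\setminus\{\omega\}$, let $1_\phi(h)$ be $1$ if $h$ extends $\phi$ and $0$ otherwise. Since $H$ fixes $\omega$, each nonzero matrix coefficient with respect to the basis $\Omega^m$ equals $1_\phi$ for some $\phi$ whose domain has at most $m$ points. If the domain has fewer than $m$ points, choose $x\ne\omega$ outside it. Then $1_\phi$ is the sum of the functions $1_{\phi'}$, where $\phi'$ runs through the extensions of $\phi$ to $x$. So the functions $1_\phi$ with domain of size exactly $m$ already span. There are $m!\binom{n-1}{m}^2$ such bijections $\phi$, and (\ref{eq: refined}) follows.
\end{proof}

For $m=0$ we obtain $H=N$, which is \cite[Theorem 3.1]{KK} together with its extension to arbitrary coefficients in \cite{BK}. For general $m$ the theorem may be read as a lower bound for the depth.

\begin{cor}
\label{cor-log}
If $n>1$, then $d_R(H,G)\ge \log|G:N|/\log n$.
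\end{cor}
\begin{proof}
If $d_R(H,G)$ is $2m+1$ or $2m+2$, then $|G:N|\le n^{2m+1}$.
\end{proof}

Let $b(H,G)$ be the least number of conjugates of $H$ whose intersection is $N$. This is the base size of the permutation group $G/N$ on $G/H$. For maximal subgroups we obtain a converse to the inequality $d(H,G)\le 2b(H,G)$ of \cite{BKK}.

\begin{cor}
\label{cor-base}
If $H$ is a maximal subgroup of a finite group $G$, then
$$b(H,G)\le 2\,d(H,G)+24 .$$
\end{cor}
\begin{proof}
By a theorem of Halasi, Liebeck and Mar\'oti \cite[Theorem 1.1]{HLM}, a primitive permutation group $P$ of degree $n$ has base size at most $2\log|P|/\log n+24$. Apply this to $P=G/N$ and use Corollary~\ref{cor-log}.
\end{proof}

The theorem just quoted depends on the classification of finite simple groups; nothing else in this paper does. Example~\ref{ex-base} will show that maximality cannot be dropped.

\subsection*{Hopf subalgebras}
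Let $B$ be a Hopf subalgebra of a finite-dimensional Hopf algebra $A$ over a field $k$. By the Nichols--Zoeller theorem \cite{Mo}, the quotient module has dimension $n=\dim A/\dim B$. Let $I$ be the largest Hopf ideal of $A$ contained in $AB^+$. For $A=kG$ and $B=kH$, the ideal $I$ is the kernel of $kG\to k[G/N]$, so that $B/(B\cap I)\cong k[H/N]$. Thus $\dim B/(B\cap I)$ is the counterpart of the index of the core. The use of annihilators of tensor powers in the next proof goes back to Rieffel \cite{Ri}.

\begin{theorem}
\label{th-hopf}
If $A\,|\,B$ has depth $2m+2$, then $\dim B/(B\cap I)\le n^{2m}$.
\end{theorem}
\begin{proof}
Let $V=\bigoplus_{j\ge0}Q^{\otimes j}$ and $J=\Ann_AV$. Then $\eps(J)=0$ and $J$ annihilates $V\otimes V$. The algebra $A/J\otimes A/J$ acts faithfully on $V\otimes V$, so $\Delta(J)\subseteq J\otimes A+A\otimes J$. Thus $J$ is a bi-ideal, and a bi-ideal of a finite-dimensional Hopf algebra is a Hopf ideal \cite{Ni}. Since $J$ annihilates $\overline 1\in Q$, it lies in $AB^+$, whence $J\subseteq I$.

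By Lemma~\ref{lem-Q}, $B\cap J=\Ann_BQ^{\otimes m}$. So $B/(B\cap J)$ embeds in $\End_k(Q^{\otimes m})$, which has dimension $n^{2m}$.
\end{proof}

For $m=0$ the theorem gives $B^+\subseteq I$, so $B^+A\subseteq AB^+$. The antipode interchanges these two spaces, so they are equal, and $B$ is normal by \cite[3.4.3]{Mo}. This recovers the answer given in \cite{BK} to the problem on Hopf subalgebras raised in \cite{KK}.

\section{Large core-free subgroups of given depth}

From now on all groups are finite and depth is taken over $\C$. We give three constructions, suited to depth three, to large depth, and to a fixed depth of at least five.

\subsection*{Affine groups}
The affine group $\F_q\rtimes\F_q^{\times}$ has $q-1$ linear characters that are trivial on the translation subgroup $\F_q$. It has one further irreducible character $\theta$, of degree $q-1$. The restriction of $\theta$ to $\F_q$ is the sum of all nontrivial linear characters, and its restriction to $\F_q^\times$ is the regular character.

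\begin{prop}
\label{prop-three}
For every prime power $q$ there is a core-free subgroup of depth three, index $2q$ and order $q(q-1)$.
\end{prop}
\begin{proof}
Let $T=\F_q^\times$ act on $\F_q^2$ by scalars, and let $\tau$ interchange the two coordinates. Put
$$G=\F_q^2\rtimes(T\times\langle\tau\rangle),\qquad W=\F_q\times 0,\qquad H=W\rtimes T .$$
The index and the order of $H$ are as stated. For the translation $v=(0,1)$ we have
$$H\cap vHv^{-1}=W,\qquad H\cap\tau H\tau^{-1}=T,$$
so $H$ is core-free.

We apply Lemma~\ref{lem-char} with $m=1$. If neither $\psi$ nor $\psi'$ is $\theta$, take $g=v$; both characters are trivial on $W$, which $v$ centralizes. Otherwise take $g=\tau$; this element centralizes $T$, and one of the two restrictions to $T$ is the regular character. Hence $d(H,G)\le 3$. Equality holds because $H$ is not normal.
\end{proof}

The next construction starts from a subgroup whose permutation character contains every irreducible character of the ambient group. Subgroups with this property, including examples in Frobenius groups, are studied by Breuer, H\'ethelyi, Horv\'ath and K\"ulshammer \cite{BHHK}.

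\begin{prop}
\label{prop-wreath}
Let $q\ge2$ be a power of $2$ and let $m\ge1$. There is a group $G$ of order $(q(q-1))^m\,m!$ with a core-free subgroup $H$ of index $2(q-1)m$ such that $d(H,G)\le 2m+1$.
\end{prop}
\begin{proof}
Let $F=W\rtimes T$ with $W=\F_q$ and $T=\F_q^\times$, and let $U$ be a subgroup of index $2$ in $W$. The group $T$ permutes the nontrivial linear characters of $W$ transitively. So the conjugates of $U$ are all the subgroups of index $2$ in $W$, and $U$ is core-free in $F$. One of these characters has kernel $U$, so every irreducible character of $F$ contains the trivial character on restriction to $U$.

The wreath product $G=F\wr S_m$ acts faithfully and transitively on $m$ disjoint copies of $F/U$. For $0\le i\le m-1$, let $H_i$ be the stabilizer of the coset $U$ in the $(i+1)$st copy, and put $H=H_0$. Then $H$ is core-free of index $2(q-1)m$, and it contains $U\times F^{m-1}$.

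Given $\psi,\psi'\in\Irr(H)$, choose irreducible constituents
$$\alpha\times\chi_2\times\cdots\times\chi_m,\qquad \alpha'\times\chi'_2\times\cdots\times\chi'_m$$
of their restrictions to $U\times F^{m-1}$. Each linear character of $U$ has two extensions to $W$, so $\alpha$ and $\alpha'$ extend to nontrivial characters $\mu$ and $\mu'$ of $W$. Choose $g\in T$ with ${}^g\mu'=\mu$, and regard $g$ as an element of the first factor of $F^m$. Then
$$S=H\cap H_1\cap\cdots\cap H_{m-1}\cap gHg^{-1}=(U\cap gUg^{-1})\times U^{m-1}.$$
The restrictions of $\psi$ and ${}^g\psi'$ to $S$ both contain the restriction of $\mu\times1\times\cdots\times1$. Now Lemma~\ref{lem-char} applies.
\end{proof}

\begin{example}
\label{ex-base}
\begin{sl}
Take $m=1$ and $q=2^a$ with $a\ge2$. Then $d(U,F)=3$. The conjugates of $U$ are the hyperplanes of an $a$-dimensional vector space over $\F_2$, so $b(U,F)=a$. Hence for arbitrary subgroups the number of conjugates needed to reach the core is not bounded in terms of the depth.
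\end{sl}
\end{example}

\subsection*{Alternating groups}
For fixed $m$ and large $q$, the subgroups of Proposition~\ref{prop-wreath} have order about $n^{2m-1}$. To reach the exponent $2m$ we use the fact that a Young diagram with $t^2$ boxes has a row or a column of length at least $t$. Square roots of this kind also appear in the depth of $A_n<A_{n+1}$, computed by Danz and K\"ulshammer in the appendix to \cite{BKK}. If a permutation stabilizes a set $C$, we write $\sgn_C$ for the sign of its restriction to $C$.

\begin{lemma}
\label{lem-strips}
Let $t\ge2$ and $u\ge1$. Let $C_1,\ldots,C_u$ be disjoint $t$-element subsets of a finite set $Z$ with $|Z|\ge ut+t^2$, and put
$$D=\Alt(Z)\cap(\Sym(C_1)\times\cdots\times\Sym(C_u)).$$
For each $\psi\in\Irr(\Alt(Z))$ there are $x_1,\ldots,x_u\in\{0,1\}$ such that $\psi|_D$ contains the linear character $\prod_i\sgn_{C_i}^{x_i}$.
\end{lemma}
\begin{proof}
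Let $\chi^\lambda$ be an irreducible character of $\Sym(Z)$ lying over $\psi$. Since $|\lambda|\ge t^2$, the diagram of $\lambda$ has at least $t$ columns or at least $t$ rows. In the first case, remove the bottom box from each of the last $t$ columns. In the second case, remove the last box from each of the last $t$ rows. This leaves a partition $\mu$ such that $\lambda/\mu$ is a horizontal or a vertical strip of size $t$. By Pieri's rules \cite[I.5, I.7]{Ma}, the restriction of $\chi^\lambda$ to $\Sym(C_1)\times\Sym(Z\setminus C_1)$ contains $1\times\chi^\mu$ or $\sgn\times\chi^\mu$.

At least $t^2$ boxes remain throughout, so we can repeat this step for $C_2,\ldots,C_u$. Thus the restriction of $\chi^\lambda$ to $\prod_i\Sym(C_i)$ contains a character $\eta=\prod_i\sgn_{C_i}^{x_i}$.

Let $\tau$ be a transposition in $\Sym(C_1)$. The restriction of $\chi^\lambda$ to $\Alt(Z)$ is $\psi$ or $\psi+{}^\tau\psi$. Since $\tau$ normalizes $D$ and fixes $\eta|_D$, in either case $\eta|_D$ is a constituent of $\psi|_D$.
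\end{proof}

The lemma replaces an arbitrary irreducible character by a pattern of signs on small cells. In the next proof we choose conjugates whose intersection stabilizes all the cells and cannot distinguish two given patterns. The cells are separated by means of digits, as in the construction of bases for symmetric groups acting on partitions \cite{BCN}.

\begin{theorem}
\label{th-alt}
Let $m\ge2$, $c\ge3$ and $\rho\ge2$ be integers, and put
$$t=\rho^m,\qquad M=ct^2,\qquad r=c\rho,\qquad E=rt^2=\rho M .$$
Let $G$ be the symmetric group of degree $rM+E=(c+1)E$. Let $H$ be the direct product of the alternating groups on $r$ disjoint sets of $M$ points. Then $H$ is core-free and $d(H,G)\le 2m+1$.
\end{theorem}
\begin{proof}
Let $G=\Sym(X)$. By a \textit{frame} we mean a family $P$ of $r$ disjoint $M$-element subsets of $X$, called its \textit{blocks}. The remaining $E$ points are the \textit{free points} of $P$. Let $H(P)$ be the product of the alternating groups on the blocks. The groups $H(P)$ are the conjugates of $H$. Every point is free for some frame, so $H$ is core-free.

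We first fix two frames $P_0$ and $P_m$. Consider the triples $(i,j,\ell)$ with
$$i,j\in\Z/r\Z,\qquad j-i\in\{1,\ldots,(c-1)\rho\},\qquad 1\le \ell\le\rho^{m-1}.$$
Each value of $i$ occurs in exactly $(c-1)t$ triples, and so does each value of $j$. To each triple assign a set of $t$ points of $X$, called a \textit{cell}, with distinct cells disjoint. The cells cover $(c-1)rt^2=(c-1)E$ points. Divide the other $2E$ points into two sets $Y$ and $Y'$ of size $E$, and divide each of these into $r$ parts of size $t^2$.

The $i$th block of $P_0$ is the union of the cells with first index $i$ and the $i$th part of $Y'$. The $j$th block of $P_m$ is the union of the cells with second index $j$ and the $j$th part of $Y$. Each block has $(c-1)t^2+t^2=M$ points. The sets of free points of $P_0$ and $P_m$ are $Y$ and $Y'$, respectively. We may assume that $H=H(P_0)$, and we choose $g\in G$ with $gHg^{-1}=H(P_m)$.

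Now let $\psi,\psi'\in\Irr(H)$. Let $K$ be the product of the symmetric groups on all the cells, acting trivially on $Y\cup Y'$. Apply Lemma~\ref{lem-strips}, with $u=(c-1)t$, to each block of $P_0$ and to each block of $P_m$. We obtain numbers $x(C),x'(C)\in\{0,1\}$, one pair for each cell $C$, such that
\begin{equation}
\label{eq: patterns}
\begin{array}{rcl}
\psi|_{H(P_0)\cap K} & \mbox{contains} & \prod_C\sgn_C^{x(C)},\\[4pt]
({}^g\psi')|_{H(P_m)\cap K} & \mbox{contains} & \prod_C\sgn_C^{x'(C)}.
\end{array}
\end{equation}
Let $z(C)\in\{0,1\}$ be the residue of $x(C)+x'(C)$ modulo $2$.

Next we construct frames $P_1,\ldots,P_{m-1}$. List the cells with $z=0$ first and those with $z=1$ afterwards. Within each of these two parts of the list, let the cells with the same pair $(i,j)$ be consecutive. Cut the list into $c-1$ consecutive \textit{segments} of $rt$ cells, so that each segment covers $E$ points. The function $z$ is constant on all segments but at most one. Designate one segment as \textit{exceptional} in such a way that $z$ is constant on each of the other $c-2$, which we call \textit{ordinary}.

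Number the cells of each ordinary segment consecutively from $0$ to $rt-1$, and write these numbers in base $\rho$. Let $1\le\nu\le m-1$. Since $rt=c\rho^{m+1}$, the $\nu$th digit from the right takes each of its $\rho$ values on exactly $ct$ cells of the segment. So this digit divides the points of the segment into $\rho$ sets of size $M$. The blocks of $P_\nu$ are the $(c-2)\rho$ sets obtained in this way from the ordinary segments, together with the $2\rho$ parts of any division of $Y\cup Y'$ into sets of size $M$. These are $r$ blocks in all, and the free points of $P_\nu$ are the points of the exceptional segment.

Put $S=H(P_0)\cap H(P_1)\cap\cdots\cap H(P_m)$. We claim that $S\le K$. The group $S$ fixes every point of $Y$, of $Y'$ and of the exceptional segment, since these points are free for $P_0$, $P_m$ and $P_1$, respectively. Let $C$ be a cell in an ordinary segment, and intersect the blocks of $P_0,\ldots,P_m$ that contain $C$. The result is the union of those cells of the same segment which have the same pair $(i,j)$ as $C$ and the same number modulo $\rho^{m-1}$. As $z$ is constant on the segment, its cells with a given pair $(i,j)$ are consecutive, and there are at most $\rho^{m-1}$ of them. So the intersection is $C$ itself. Hence $S$ stabilizes $C$, and the claim follows.

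Finally, the character $\prod_C\sgn_C^{z(C)}$ is trivial on $S$. Indeed, the exceptional segment is fixed pointwise, and an ordinary segment with $z=0$ contributes nothing. An ordinary segment with $z=1$ contributes the sign of the permutation induced on all of its points. This sign is $1$, because these points form a union of blocks of $P_1$.

Thus the two linear characters in (\ref{eq: patterns}) agree on $S$, and they give a common constituent of $\psi|_S$ and $({}^g\psi')|_S$. Lemma~\ref{lem-char} completes the proof.
\end{proof}

\begin{cor}
\label{cor-alt}
Fix $m\ge2$ and $c\ge3$. Write $H_\rho$ for the subgroup in Theorem~\ref{th-alt} and $n_\rho$ for its index. As $\rho\to\infty$, we have $n_\rho\to\infty$ and
$$\frac{\log|H_\rho|}{\log n_\rho}\longrightarrow\frac{2mc}{c+2m+1},\qquad \frac{\log n_{\rho+1}}{\log n_\rho}\longrightarrow 1 .$$
\end{cor}
\begin{proof}
We have $M=c\rho^{2m}$, $E=c\rho^{2m+1}$ and $rM=cE$. Since $\log a!\sim a\log a$,
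$$\log|H_\rho|\sim 2mc\,E\log\rho,\qquad \log|G|\sim(2m+1)(c+1)\,E\log\rho .$$
Subtracting gives $\log n_\rho\sim(c+2m+1)\,c\,\rho^{2m+1}\log\rho$, and all the assertions follow.
\end{proof}

\section{An asymptotic formula for the index of the core}

Recall that $f(n,d)$ is the maximum of $|H:N|$ over all finite groups $G$ and subgroups $H$ with $|G:H|\le n$ and $d(H,G)\le d$. It is nondecreasing in both variables and at most $(n-1)!$. The normality theorem says that $f(n,2)=1$.

The point stabilizers of $S_a$ intersect trivially, so Lemma~\ref{lem-char} gives
\begin{equation}
\label{eq: sym}
d(S_{a-1},S_a)\le 2a+1 .
\end{equation}
(The exact value is found in \cite{BKK}.) Hence $f(n,d)=(n-1)!$ for $d\ge 2n+1$. The next theorem covers all the depths in between.

\begin{theorem}
\label{th-main}
For $3\le d\le 2n+2$, put $m=\lfloor(d-1)/2\rfloor$, so that $1\le m\le n$.
\begin{enumerate}
\item For all such $n$ and $d$,
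$$\frac1n\left(\frac{n^2}{32e\,m}\right)^m\le f(n,d)\le\left(\frac{e\,n^2}{m}\right)^m .$$
\item As $n\to\infty$,
$$(\tfrac14-o(1))\,n^2\le f(n,3)\le f(n,4)\le (n-1)^2 .$$
\item As $n\to\infty$, uniformly in $d$,
$$\log f(n,d)=(1+o(1))\,m\log(n^2/m).$$
\end{enumerate}
In particular $f(n,d)=n^{2m-o(1)}$ for each fixed $d\ge3$, so the exponent in Theorem~\ref{th-upper} is best possible in every depth.
\end{theorem}
\begin{proof}
(1) Let $H$ have index $n'\le n$ and depth at most $d$. If $m\le n'-1$, then $|H:N|\le n^{2m}/m!$ by (\ref{eq: refined}). If $m\ge n'$, then again
$$|H:N|\le(n'-1)!\le m!\le n^{2m}/m!,$$
because $m\le n$. Since $m!\ge(m/e)^m$, the upper bound follows.

For the lower bound, suppose first that $n\ge 2m$. Let $q\ge2$ be the largest power of $2$ with $2(q-1)m\le n$. Then $q>n/(4m)$, so $q(q-1)\ge q^2/2>n^2/(32m^2)$. Proposition~\ref{prop-wreath} gives
$$f(n,d)\ge\frac{(q(q-1))^m\,m!}{n}\ge\frac1n\left(\frac{n^2}{32e\,m}\right)^m .$$
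If $n<2m$, we use $S_{m-1}\le S_m$ instead. By (\ref{eq: sym}),
$$f(n,d)\ge(m-1)!\ge\frac1n\left(\frac me\right)^m\ge\frac1n\left(\frac{n^2}{4e\,m}\right)^m .$$

(2) The upper bound is (\ref{eq: refined}) with $m=1$. For the lower bound, apply Proposition~\ref{prop-three} with $q$ the largest prime not exceeding $n/2$. By the prime number theorem, $q\sim n/2$.

(3) We first show that, for each fixed $m\ge1$,
\begin{equation}
\label{eq: fixed}
\liminf_{n\to\infty}\frac{\log f(n,2m+1)}{\log n}\ge 2m .
\end{equation}
For $m=1$ this follows from (2). For $m\ge2$, fix $c\ge3$. Given a large $n$, let $\rho$ be the largest integer with $n_\rho\le n$. Then $n<n_{\rho+1}$, and by Theorem~\ref{th-alt},
$$\frac{\log f(n,2m+1)}{\log n}\ge\frac{\log|H_\rho|}{\log n_{\rho+1}} .$$
By Corollary~\ref{cor-alt}, the right side tends to $2mc/(c+2m+1)$ as $n\to\infty$. Since $c$ is arbitrary, (\ref{eq: fixed}) follows.

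Now put $L=m\log(n^2/m)$, so that $m\log n\le L\le 2m\log n$. By (1),
\begin{equation}
\label{eq: ratio}
1-\frac{\log(32e)}{\log n}-\frac1m\le\frac{\log f(n,d)}{L}\le 1+\frac1{\log n}.
\end{equation}
The upper bound tends to $1$ uniformly in $d$. Let $\delta>0$. For all $m>1/\delta$, the lower bound in (\ref{eq: ratio}) exceeds $1-2\delta$ as soon as $\log n\ge\log(32e)/\delta$. For each of the finitely many $m\le1/\delta$, it follows from (\ref{eq: fixed}) and $L\le 2m\log n$ that $\log f(n,d)/L>1-2\delta$ for all large $n$. This proves the uniform estimate.
\end{proof}

Three finer questions remain open. We do not know whether $\frac14$ is the true constant in depths three and four. For fixed $d\ge5$, we do not know whether $f(n,d)$ is bounded below by a constant multiple of $n^{2m}$. Finally, the upper bounds hold over every coefficient ring, but their sharpness has been proved here only for complex depth. It would be interesting to determine the best exponents over $\Z$ and over a field of fixed positive characteristic.

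\begin{thebibliography}{99}

\bibitem{BCN} C.~Benbenishty, J.~A.~Cohen and A.~C.~Niemeyer, The minimum length of a base for the symmetric group acting on partitions, \textit{European J. Combin.} \textbf{28} (2007), 1575--1581.

\bibitem{BDK} R.~Boltje, S.~Danz and B.~K\"ulshammer, On the depth of subgroups and group algebra extensions, \textit{J. Algebra} \textbf{335} (2011), 258--281.

\bibitem{BK} R.~Boltje and B.~K\"ulshammer, On the depth 2 condition for group algebra and Hopf algebra extensions, \textit{J. Algebra} \textbf{323} (2010), 1783--1796.

\bibitem{BHHK} T.~Breuer, L.~H\'ethelyi, E.~Horv\'ath and B.~K\"ulshammer, On Frobenius graphs of diameter 3 for finite groups, \textit{J. Algebra} \textbf{666} (2025), 507--529.

\bibitem{BKK} S.~Burciu, L.~Kadison and B.~K\"ulshammer, On subgroup depth (with an appendix by S.~Danz and B.~K\"ulshammer), \textit{Int. Electron. J. Algebra} \textbf{9} (2011), 133--166.

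\bibitem{Bu} T.~C.~Burness, On the depth of subgroups of simple groups, arXiv:2503.23845.

\bibitem{EFP} D.~Ellis, E.~Friedgut and H.~Pilpel, Intersecting families of permutations, \textit{J. Amer. Math. Soc.} \textbf{24} (2011), 649--682.

\bibitem{HLM} Z.~Halasi, M.~W.~Liebeck and A.~Mar\'oti, Base sizes of primitive groups: bounds with explicit constants, \textit{J. Algebra} \textbf{521} (2019), 16--43.

\bibitem{K2014} L.~Kadison, Hopf subalgebras and tensor powers of generalized permutation modules, \textit{J. Pure Appl. Algebra} \textbf{218} (2014), 367--380.

\bibitem{K2017} L.~Kadison, An in-depth look at quotient modules, arXiv:1705.06613.

\bibitem{KK} L.~Kadison and B.~K\"ulshammer, Depth two, normality and a trace ideal condition for Frobenius extensions, \textit{Comm. Algebra} \textbf{34} (2006), 3103--3122; arXiv:math/0409346.

\bibitem{KS} L.~Kadison and K.~Szlach\'anyi, Bialgebroid actions on depth two extensions and duality, \textit{Adv. Math.} \textbf{179} (2003), 75--121.

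\bibitem{Ma} I.~G.~Macdonald, \textit{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{Mo} S.~Montgomery, \textit{Hopf Algebras and Their Actions on Rings}, CBMS Regional Conf. Ser. in Math. \textbf{82}, Amer. Math. Soc., 1993.

\bibitem{Ni} W.~D.~Nichols, Quotients of Hopf algebras, \textit{Comm. Algebra} \textbf{6} (1978), 1789--1800.

\bibitem{Ri} M.~A.~Rieffel, Burnside's theorem for representations of Hopf algebras, \textit{J. Algebra} \textbf{6} (1967), 123--130.

\end{thebibliography}

\end{document}
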